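\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{paralist}
\setdefaultenum{\upshape(I)}{\upshape i)}{}{}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{proviso}{Proviso}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Rbar}{\bar{\mathbb R}}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ds}{\mathcal D_\Sigma}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\dimA}{\dim_{\mathcal A}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\inter}{int}

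\title[Dimension in restrained structures]{Dimension in restrained structures:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fornasiero's theorems on the dimension of projections of closed definable sets in restrained structures. It needs no matroid, no topological dimension theory, and no projection theorem from geometric measure theory. The same argument yields the stronger result of Hieronymi and Miller on Assouad dimension.
\end{abstract}

\maketitle

\section{Introduction}

In an o-minimal expansion of the real field $\Rbar$, the usual notions of dimension agree on definable sets. Miller \cite{Mil05} proposed to investigate how much of this tameness survives beyond o-minimality. Fornasiero \cite{For11} showed that a good deal of it does, for projections of closed sets, as soon as $\N$ is not definable. Our purpose is to give a simpler proof of his main results.

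Below, $\K$ is an expansion of an ordered field, $\Rc$ is an expansion of $\Rbar$, and parameters are allowed in all definitions.

\begin{definition}
The \textbf{dimension} $\dim(X)$ of a set $X\subseteq\K^n$ is the largest $e$ such that the projection of $X$ onto some $e$ of the coordinates has nonempty interior; $\dim(\emptyset)\coloneqq-\infty$. We call $X$ a \textbf{$\Ds$ set} if it is the projection onto the first $n$ coordinates of a closed definable subset of $\K^{n+1}$.
\end{definition}

\begin{definition}
$\K$ is \textbf{definably complete} (DC) if each nonempty bounded definable subset of $\K$ has a supremum. A DC structure is \textbf{restrained} if $g(D)$ is nowhere dense whenever $D\subseteq\K^n$ is definable and discrete and $g\colon D\to\K$ is definable.
\end{definition}

An expansion of $\Rbar$ is restrained exactly when it does not define $\N$ (see \cite{Hie10} and \cite[Theorem~A]{FH15}). This explains the interest of the notion, but plays no role in the proofs.

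We write $\dimH$ for Hausdorff dimension and $\dimA$ for Assouad dimension (Definition~\ref{def:assouad}). The main theorem is the following.

\begin{theorem}\label{thm:real}
Let $\Rc$ be restrained, and let $X\subseteq\R^n$ be a nonempty $\Ds$ set. The following are equivalent:
\begin{enumerate}
\item $X$ has empty interior;
\item $X$ is nowhere dense;
\item $X$ has Lebesgue measure $0$.
\end{enumerate}
Furthermore, $\dim(X)=\dimH(X)=\dimA(X)$.
\end{theorem}

Without $\dimA$, this is \cite[Theorem~1.10]{For11}. The equality $\dim=\dimA$ is due to Hieronymi and Miller \cite[Theorem~A]{HM20}. As a consequence we obtain Theorems~1.1 and~1.3 of \cite{For11}. Recall that $\Rc$ is \textbf{i-minimal} if its definable subsets of $\R$ with empty interior are nowhere dense.

\begin{theorem}\label{thm:imin}
The following are equivalent:
\begin{enumerate}
\item $\Rc$ is i-minimal;
\item all definable subsets of $\R$ with empty interior have measure $0$;
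\item all definable subsets of $\R$ with empty interior have Hausdorff dimension $0$.
\end{enumerate}
If they hold, then every nonempty definable $X\subseteq\R^n$ is Lebesgue measurable, differs from an open set by a nowhere dense set, and satisfies $\dimH(X)=\dim(X)$.
\end{theorem}

Behind these results lies the dimension theory of \cite[Theorem~1.13]{For11}. We prove it in its original generality, for arbitrary restrained structures.

\begin{theorem}\label{thm:dim}
Let $\K$ be restrained, and let $A,A'\subseteq\K^n$ be $\Ds$ sets.
\begin{enumerate}
\item $\dim(\cl A)=\dim(A)$.
\item If $f\colon A\to\K^m$ is definable and continuous, then $\dim(f(A))\le\dim(A)$.
\item $\dim(A\cup A')=\max(\dim(A),\dim(A'))$.
\item If $A$ is the projection of a $\Ds$ set $B\subseteq\K^{n+m}$, and the fiber $B_a$ has dimension $q$ for all $a\in A$, then $\dim(B)=\dim(A)+q$.
\end{enumerate}
\end{theorem}

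To pass from Theorem~\ref{thm:dim} to Theorem~\ref{thm:real} we use the next statement, which we have not found in the literature. Here $\abs{\,\cdot\,}$ is the maximum norm.

\begin{theorem}\label{thm:lip}
Let $\K$ be restrained, and let $X\subseteq\K^n$ be a $\Ds$ set of dimension $d\ge0$. There are linear maps $T_1,\dots,T_{d+1}\colon\K^n\to\K^{d+1}$ and $c>0$ with the following property: for each $x\in X$ there is an $i$ such that
\[
\abs{T_i(y-x)}\ge c\,\abs{y-x}\qquad\text{for all } y\in X.
\]
In particular, $X$ is a union of $d+1$ definable sets, each of which has a bi-Lipschitz embedding into $\K^{d+1}$.
\end{theorem}

\subsection*{Earlier proofs}
In \cite{For11}, Theorem~\ref{thm:dim} is obtained from a uniformization lemma, a matroid on a saturated model, and a multiple induction. The Hausdorff dimension is then computed using Marstrand's projection theorem, the product inequality for $\dimH$, and a lemma of Edgar and Miller \cite{EM01}. Fornasiero, Hieronymi and Walsberg \cite{FHW17} gave another proof over $\R$, for a wider class of structures. It draws on topological dimension theory, and again on the projection theorem and the product inequality. The proof in \cite{HM20} goes through a more technical theorem, with notions of dimension for families of sets. The recent solution of Miller's conjecture \cite{HW26} takes these results as input.

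Two steps replace this machinery. First, the dimension of a set can be read off from its slices along a single coordinate (Lemma~\ref{lem:slice}); the fiber formula is then an immediate induction. Second, Theorem~\ref{thm:lip} follows from one dimension count, and reduces the metric statements to counting points in a cube. Apart from the definitions and basic properties of measure and Hausdorff dimension, we quote only Fact~\ref{fact:dc} and, for Theorem~\ref{thm:imin}, the classical Baire theorem.

Several ingredients are borrowed. The results of \S\ref{sec:baire} are known \cite{For11,FH15,FHW17}, and the induction on fibers used for them goes back to \cite{MS99}. We prove them in full, with no separate treatment of structures lacking an unbounded closed discrete set. Midpoints of gaps are used as in \cite{FHM13}. Choosing a projection that avoids secant directions is Whitney's method. It gives bi-Lipschitz embeddings of semialgebraic sets into $\R^{2d+1}$ \cite{BFJ}, and a planar version, due to Falconer, appears in \cite{FHM13}. Finite families of projections, one of which is good at each point, occur in Mostowski's regular projection theorem \cite{Mos85}. Removing an error term by taking Cartesian powers is a device of \cite{EM01,For11,FHM13}. What we add to these is to consider $d+1$ secants with a common endpoint, which lowers Whitney's $2d+1$ to $d+1$.

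\section{Preliminaries}

\begin{proviso}
Throughout, $\K$ is a DC structure.
\end{proviso}

\begin{notation}
For $X\subseteq\K^{n+m}$ and $u\in\K^n$, we put $X_u\coloneqq\set{y:\pair{u,y}\in X}$. The space $\K^0$ is a point. A set is \textbf{small} if it is definable and nowhere dense, and \textbf{d-compact} if it is definable, closed and bounded. An \textbf{increasing family} is a definable family $(X(r):r>0)$ with $X(r)\subseteq X(r')$ for $r\le r'$.
\end{notation}

Closures and finite unions of small sets are small. In a definable family, smallness is a first-order condition on the parameter.

\begin{fact}[\cite{Mil01}]\label{fact:dc}
Continuous definable functions on intervals have the intermediate value property. Continuous definable maps send d-compact sets to d-compact sets. In particular, a continuous definable function on a nonempty d-compact set attains its minimum.
\end{fact}

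\begin{lemma}\label{lem:ds}
A set is $\Ds$ iff it is the union of an increasing family of closed sets; these may be taken d-compact. Definable open or closed sets are $\Ds$. The class of $\Ds$ sets is stable under finite unions, intersections and products, and under fibers and coordinate projections. The graph of a continuous definable map on a $\Ds$ set is $\Ds$, and hence so is its image.
\end{lemma}

\begin{proof}
If $X$ is the projection of a closed definable set $Y$, let $X(r)$ be the projection of $Y\cap[-r,r]^{n+1}$; it is d-compact. Conversely, the union of an increasing family of closed sets $X(r)$ is the projection of the closure of $\set{\pair{x,r}:r\ge1,\ x\in X(r)}$. A definable open set is exhausted by the closed sets of points at distance at least $1/r$ from its complement. For the remaining assertions, apply the operation in question to the d-compact sets $X(r)$, and use Fact~\ref{fact:dc}.
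\end{proof}

\begin{lemma}\label{lem:gaps}
For each small $Y\subseteq\K$ there is a discrete set $\Delta(Y)$, definable uniformly in $Y$, whose closure contains $Y$.
\end{lemma}

\begin{proof}
By definable completeness, each point outside $\cl Y$ lies in a maximal open interval disjoint from $\cl Y$; call it a gap. Let $\Delta(Y)$ consist of the isolated points of $\cl Y$ and the midpoints of the bounded gaps. A midpoint is the only element of $\Delta(Y)$ in its gap, and an isolated point has a gap on either side. Thus $\Delta(Y)$ is discrete. Between any two points of $\cl Y$ there is a gap, so each nonisolated point of $\cl Y$ is a limit of midpoints.
\end{proof}

\section{Unions and fibers of nowhere dense sets}\label{sec:baire}

\begin{proviso}
Until the end of \S\ref{sec:dim}, $\K$ is restrained.
\end{proviso}

\begin{theorem}\label{thm:baire}
For each $n\ge1$:
\begin{enumerate}
\item[$(\mathrm B_n)$] the union of an increasing family of small subsets of $\K^n$ is small.
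\end{enumerate}
\end{theorem}

We argue by induction on $n$. The base case is the only place where restrainedness is used directly.

\begin{proof}[Proof of $(\mathrm B_1)$]
Let $(X(r):r>0)$ be such a family. Suppose that its union $X$ is somewhere dense, and fix an accumulation point $a$ of $X$.

We first find an unbounded small set $L\subseteq(0,\infty)$. The sets
\[
Y(r)\coloneqq\set{1/\abs{x-a}:x\in X(r),\ x\ne a}
\]
form an increasing family of small sets with unbounded union. If one of them is unbounded, take it as $L$. Otherwise, let $L\coloneqq\set{\sup Y(r):Y(r)\ne\emptyset}$. This set is unbounded, and it is small because its part below $\sup Y(r)$ is contained in $\cl{Y(r)}$.

Now $N\coloneqq\Delta(L)\cap(0,\infty)$ is discrete and unbounded. Hence
\[
D\coloneqq\set{\pair{r,z}:r\in N,\ z\in\Delta(X(r))}
\]
is a discrete definable subset of $\K^2$, and the closure of its second projection contains $X$. Since $\K$ is restrained, $X$ is nowhere dense, a contradiction.
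\end{proof}

By Lemma~\ref{lem:ds}, $(\mathrm B_n)$ implies that a somewhere dense $\Ds$ subset of $\K^n$ has nonempty interior. Intersecting with open boxes, we see that it also implies that a dense $\Ds$ subset of $\K^n$ has small complement.

\begin{lemma}\label{lem:dense}
Assume $(\mathrm B_n)$, and let $X\subseteq\K^{n+1}$ be a dense $\Ds$ set. Then $X_u$ is dense in $\K$ for all $u$ outside a small subset of $\K^n$.
\end{lemma}

\begin{proof}
For $a<b$, let $E(a,b)\coloneqq\set{u\in\K^n:X_u\cap(a,b)=\emptyset}$. Its complement is the projection of $X\cap(\K^n\times(a,b))$, which is a dense $\Ds$ set. So $E(a,b)$ is small.

Fix $r>0$, put $h\coloneqq1/(2r)$, and let
\[
F(r,y)\coloneqq\bigcup_{-r\le z\le y}E(z,z+2h).
\]
This set is empty for $y<-r$, increases with $y$, and satisfies
\[
F(r,y+h)\subseteq F(r,y)\cup E(y+h,y+2h).
\]
Therefore the definable set $\set{y:F(r,y)\text{ is small}}$ is nonempty, downward closed, and stable under adding $h$. By definable completeness, it is all of $\K$.

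Thus $(F(r,r):r>0)$ is an increasing family of small sets. Its union is the set of $u$ such that $X_u$ is not dense, and $(\mathrm B_n)$ applies.
\end{proof}

\begin{proof}[Proof that $(\mathrm B_n)$ implies $(\mathrm B_{n+1})$]
Let $(X(r):r>0)$ be an increasing family of small subsets of $\K^{n+1}$. We may assume that they are closed, so that their union $X$ is $\Ds$. Suppose that $X$ is dense in an open box $U\times I$, with $I\subseteq\K$.

Apply Lemma~\ref{lem:dense} to the union of $X$ with the complement of $U\times I$: for all $u\in U$ outside a small set, $X_u$ is dense in $I$. Apply it also to the complement of $X(r)$: the set
\[
G(r)\coloneqq\set{u\in\K^n:X(r)_u\text{ has nonempty interior}}
\]
is small. By $(\mathrm B_n)$, so is $\bigcup_rG(r)$. Hence there is $u\in U$ such that every $X(r)_u$ is small while $X_u$ is dense in $I$. This contradicts $(\mathrm B_1)$.
\end{proof}

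\begin{corollary}\label{cor:baire}
\begin{enumerate}
\item A $\Ds$ set with empty interior is small.
\item If $F\subseteq\K^{1+m}$ is small, then so is $\set{t\in\K:F_t\text{ has nonempty interior}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have already observed (I). We prove (II) by induction on $m$, the case $m=0$ being trivial. For $m\ge1$, Lemma~\ref{lem:dense}, applied to the complement of $\cl F$, shows that $G\coloneqq\set{v\in\K^m:F_v\text{ has nonempty interior}}$ is small. If $F_t$ has nonempty interior, then so does $G_t$. Apply the inductive hypothesis to $G$.
\end{proof}

\section{Dimension, slices and secants}\label{sec:dim}

In this section we prove Theorems~\ref{thm:dim} and~\ref{thm:lip}. Two properties of $\dim$ are immediate from the definition: it does not increase under passing to subsets or coordinate projections, and $\dim(X\times Y)=\dim(X)+\dim(Y)$. Also, on a linear subspace it equals the linear dimension, because a linear image of a subspace has nonempty interior only if it is the whole target.

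\begin{lemma}\label{lem:slice}
Let $B\subseteq\K^{1+m}$ be $\Ds$, and let $e\in\Z$. Then $\dim(B)\ge e$ iff at least one of the following holds:
\begin{enumerate}
\item[\upshape(a)] $\dim(B_t)\ge e$ for some $t\in\K$;
\item[\upshape(b)] $\set{t\in\K:\dim(B_t)\ge e-1}$ is somewhere dense.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e\le0$ both sides say that $B\ne\emptyset$, so let $e\ge1$.

Clearly (a) implies $\dim(B)\ge e$. Assume (b). There are only finitely many coordinate projections $\pi\colon\K^m\to\K^{e-1}$, so for one of them the set of $t$ such that $\pi(B_t)$ has nonempty interior is somewhere dense. By Corollary~\ref{cor:baire}, the $\Ds$ set $(\mathrm{id}\times\pi)(B)\subseteq\K^e$ is not small, and so has nonempty interior.

Conversely, suppose that the projection of $B$ onto some $e$ coordinates has nonempty interior. If the first coordinate is among them, (b) holds. If not, keep these $e$ coordinates and the first one, and project away the others. This does not increase $\dim(B_t)$, so we may assume that $m=e$. By Theorem~\ref{thm:baire}, there is a d-compact $C\subseteq B$ whose projection onto the last $e$ coordinates contains an open box $U$. Define
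\[
s\colon U\to\K,\qquad s(y)\coloneqq\min\set{t:\pair{t,y}\in C}.
\]
Then $y\in B_{s(y)}$ for all $y\in U$. The function $s$ is bounded, and each set $\set{y\in U:s(y)\le t}$ is closed in $U$, by Fact~\ref{fact:dc}.

We claim that $s$ is continuous on some smaller box; this is Baire's argument for semicontinuous functions. Let $O(r)$ be the set of points of $U$ having no neighbourhood on which $s$ varies by at most $1/r$. For any open box $V\subseteq U$, the set $\set{y\in V:s(y)>\sup s(V)-1/r}$ is open, nonempty, and disjoint from $O(r)$. So $O(r)$ is small, and by Theorem~\ref{thm:baire} so is $\bigcup_rO(r)$. Outside this union $s$ is continuous, and the claim follows. Replace $U$ by the smaller box.

If $s$ is constant, (a) holds. Otherwise, $s$ takes different values at two points of $U$ which differ in only one coordinate, say the last: $s(v,a)<s(v,b)$. By continuity, there are $t_0<t_1$ and an open box $V\subseteq\K^{e-1}$ around $v$ such that
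\[
s(v',a)<t_0<t_1<s(v',b)\qquad\text{for all }v'\in V.
\]
Let $t\in(t_0,t_1)$. By the intermediate value property, for each $v'\in V$ there is $z$ with $s(v',z)=t$, and so $\pair{v',z}\in B_t$. Thus a coordinate projection of $B_t$ contains $V$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
(I) and (III). Let $\pi$ be a coordinate projection. If $\pi(A)$ has empty interior, it is small by Corollary~\ref{cor:baire}, and then $\pi(\cl A)\subseteq\cl{\pi(A)}$ has empty interior. If $\pi(A')$ also has empty interior, then $\pi(A\cup A')$ is small. Both equalities follow.

(IV). We use induction on $n$; for $n=0$ there is nothing to prove. For $n\ge1$ and $t\in\K$, the set $A_t$ is the projection of $B_t$, so the inductive hypothesis gives
\[
\dim(B_t)=\dim(A_t)+q
\]
(both sides being $-\infty$ if $A_t$ is empty). By Lemma~\ref{lem:slice}, for every integer $e$ we have $\dim(B)\ge e+q$ iff $\dim(A)\ge e$.

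(II). By (IV), the graph of $f$ has the same dimension as $A$, and $f(A)$ is a coordinate projection of the graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
We may assume that $X$ has at least two points. Put $\ell\coloneqq d+1$. The $\Ds$ set
\[
P\coloneqq\set{\pair{x,y_1,\dots,y_\ell}\in X^{\ell+1}:y_i\ne x\text{ for all }i}
\]
has dimension at most $(\ell+1)d=\ell^2-1$. Let $W$ be the closure of the image of $P$ under the map
\[
\pair{x,y_1,\dots,y_\ell}\mapsto
\Bigl\langle\frac{y_1-x}{\abs{y_1-x}},\dots,\frac{y_\ell-x}{\abs{y_\ell-x}}\Bigr\rangle.
\]
It is a d-compact set of $\ell$-tuples of unit vectors, and $\dim(W)\le\ell^2-1$ by Theorem~\ref{thm:dim}(I) and~(II).

Identify the space of $\ell$-tuples $T=\pair{T_1,\dots,T_\ell}$ of linear maps $\K^n\to\K^\ell$ with $\K^\mu$, where $\mu\coloneqq n\ell^2$. Consider the closed definable set
\[
Z\coloneqq\set{\pair{w,T}\in W\times\K^\mu:T_iw_i=0\text{ for all }i}.
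\]
For $w\in W$, each $w_i$ is nonzero, so $Z_w$ is a linear subspace of codimension $\ell^2$. By Theorem~\ref{thm:dim}(IV),
\[
\dim(Z)=\dim(W)+\mu-\ell^2<\mu.
\]
Hence some $T\in\K^\mu$ is not in the projection of $Z$. For this $T$, the function $w\mapsto\max_i\abs{T_iw_i}$ does not vanish on $W$, and so has a minimum $c>0$ there.

Let
\[
X(i)\coloneqq\set{x\in X:\abs{T_i(y-x)}\ge c\,\abs{y-x}\text{ for all }y\in X}.
\]
If some $x\in X$ belonged to no $X(i)$, we could choose $y_1,\dots,y_\ell\in X$ with $\abs{T_i(y_i-x)}<c\,\abs{y_i-x}$ for each $i$. Then $\pair{x,y_1,\dots,y_\ell}$ would lie in $P$, and its image in $W$ would contradict the definition of $c$. So the sets $X(i)$ cover $X$, and $T_i$ is bi-Lipschitz on $X(i)$.
\end{proof}

\section{Expansions of the real field}

\begin{definition}\label{def:assouad}
Let $0<r\le R$. A finite set $F\subseteq\R^n$ is an \textbf{$(r,R)$-set} if $r\le\abs{x-y}\le R$ for all distinct $x,y\in F$. The \textbf{Assouad dimension} $\dimA(X)$ of a nonempty set $X\subseteq\R^n$ is the infimum of the $s\ge0$ for which there is a constant $C$ such that $\#F\le C(R/r)^s$ for all $0<r\le R$ and all $(r,R)$-sets $F\subseteq X$.
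\end{definition}

For every nonempty $X\subseteq\R^n$,
\begin{equation}\label{eq:chain}
\dim(X)\le\dimH(X)\le\dimA(X).
\end{equation}
The first inequality holds because projections are Lipschitz. For the second, let $s>\dimA(X)$. Taking maximal $r$-separated subsets, we can cover each bounded part of $X$ by $O(r^{-s})$ balls of radius $r$, as $r\to0$. Hence $\dimH(X)\le s$.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $d\coloneqq\dim(X)$. Take $T_i$ and $c$ as in Theorem~\ref{thm:lip}, with the sets $X(i)$ from its proof, and let $\lambda$ be a common Lipschitz constant for the $T_i$. Let $F\subseteq X$ be an $(r,R)$-set. The map $T_i$ sends $F\cap X(i)$ injectively onto a $cr$-separated subset of a cube of side $\lambda R$ in $\R^{d+1}$. Such a subset has at most $(1+\lambda R/(cr))^{d+1}$ points. Summing over $i$, we get
\[
\#F\le C_X\,(R/r)^{d+1},
\]
where $C_X$ depends only on $X$.

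Now let $k\ge1$. The set $X^k$ is $\Ds$ of dimension $kd$, and $F^k$ is an $(r,R)$-set contained in it. Applying the same bound to $X^k$ gives
\[
(\#F)^k\le C_{X^k}\,(R/r)^{kd+1}.
\]
Thus $\dimA(X)\le d+1/k$ for every $k$. By \eqref{eq:chain}, all three dimensions are equal.

If $X$ has empty interior, then it is nowhere dense by Corollary~\ref{cor:baire}, and it has measure $0$ because $\dimH(X)=d<n$. The converse implications are trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imin}]
(III) clearly implies (II). If (I) fails, some interval is the union of two definable sets with empty interior. They cannot both have measure $0$, so (II) fails.

Assume (I). Discrete subsets of $\R^n$ are countable, and countable definable subsets of $\R$ are small, so $\Rc$ is restrained. If $X\subseteq\R$ is nonempty and definable with empty interior, then $\cl X$ is a $\Ds$ set of dimension $0$. Theorem~\ref{thm:real} now gives (III).

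For the last assertion we need that, in every $\R^n$, definable sets with empty interior are small. This is in \cite[\S7]{Mil05}; we include the induction. Suppose that it holds for $n$. Then a definable set $Y$ which is dense in an open box $U\subseteq\R^n$ contains a dense open subset of $U$, since $Y\setminus\inter Y$ is small. Suppose that a definable $X\subseteq\R^{n+1}$ with empty interior is dense in a box $U\times I$. For each open interval $J\subseteq I$ with rational endpoints, the definable sets
\[
\set{u\in U:X_u\cap J\ne\emptyset}\quad\text{and}\quad\set{u\in U:J\not\subseteq X_u}
\]
are dense in $U$. By Baire's theorem, some $u$ belongs to all of them. Then $X_u\cap I$ is dense in $I$ and has empty interior, contrary to (I).

Finally, let $X\subseteq\R^n$ be nonempty and definable. The set $X\setminus\inter X$ is small, so its closure has measure $0$ by Theorem~\ref{thm:real}. Hence $X$ is the union of an open set and a nowhere dense null set. As in the proof of Theorem~\ref{thm:dim}(I), we have $\dim(\cl X)=\dim(X)$. Therefore
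\[
\dim(X)\le\dimH(X)\le\dimH(\cl X)=\dim(\cl X)=\dim(X).\qedhere
\]
\end{proof}

\section{Limits of the results}

Both examples below are restrained; see \cite[\S\S1 and~8]{For11}.

\begin{asparaenum}
\item In $\pair{\Rbar,2^\Z}$, the set $2^\Z$ is infinite and $\Ds$, of dimension $0$. So the target $\K^{d+1}$ in Theorem~\ref{thm:lip} cannot in general be replaced by $\K^d$, even if any finite number of maps is allowed.
\item In the expansion of $\Rbar$ by the field of real algebraic numbers, that field and its complement both have dimension $0$, although the complement has full measure. So Theorems~\ref{thm:real} and~\ref{thm:dim} do not extend to all definable sets. Over $\R$, the equality of dimensions does extend to all sets definable in the open core, by \cite[Theorem~C]{HW26}.
\end{asparaenum}

\begin{thebibliography}{FHW17}

\bibitem[BFJ20]{BFJ}
L. Birbrair, A. Fernandes and Z. Jelonek, \emph{On the extension of bi-Lipschitz mappings}, arXiv:2001.00753 (2020).

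\bibitem[EM01]{EM01}
G. A. Edgar and C. Miller, \emph{Hausdorff dimension, analytic sets and transcendence}, Real Anal. Exchange \textbf{27} (2001/02), 335--339.

\bibitem[For11]{For11}
A. Fornasiero, \emph{Expansions of the reals which do not define the natural numbers}, version 1.9, arXiv:1104.1699 (2011).

\bibitem[FH15]{FH15}
A. Fornasiero and P. Hieronymi, \emph{A fundamental dichotomy for definably complete expansions of ordered fields}, J. Symb. Log. \textbf{80} (2015), 1091--1115.

\bibitem[FHM13]{FHM13}
A. Fornasiero, P. Hieronymi and C. Miller, \emph{A dichotomy for expansions of the real field}, Proc. Amer. Math. Soc. \textbf{141} (2013), 697--698.

\bibitem[FHW17]{FHW17}
A. Fornasiero, P. Hieronymi and E. Walsberg, \emph{How to avoid a compact set}, Adv. Math. \textbf{317} (2017), 758--785.

\bibitem[Hie10]{Hie10}
P. Hieronymi, \emph{Defining the set of integers in expansions of the real field by a closed discrete set}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2163--2168.

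\bibitem[HM20]{HM20}
P. Hieronymi and C. Miller, \emph{Metric dimensions and tameness in expansions of the real field}, Trans. Amer. Math. Soc. \textbf{373} (2020), 849--874.

\bibitem[HW26]{HW26}
P. Hieronymi and E. Walsberg, \emph{A proof of Miller's conjecture}, arXiv:2612.28259 (2026).

\bibitem[Mil01]{Mil01}
C. Miller, \emph{Expansions of dense linear orders with the intermediate value property}, J. Symbolic Logic \textbf{66} (2001), 1783--1790.

\bibitem[Mil05]{Mil05}
C. Miller, \emph{Tameness in expansions of the real field}, Logic Colloquium '01, Lect. Notes Log. \textbf{20}, Assoc. Symbol. Logic, 2005, 281--316.

\bibitem[MS99]{MS99}
C. Miller and P. Speissegger, \emph{Expansions of the real line by open sets: o-minimality and open cores}, Fund. Math. \textbf{162} (1999), 193--208.

\bibitem[Mos85]{Mos85}
T. Mostowski, \emph{Lipschitz equisingularity}, Dissertationes Math. \textbf{243} (1985).

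\end{thebibliography}

\end{document}
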